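\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\trc}{\mathrm{trc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Equivariant $A$-theory splits]{Equivariant $A$-theory splits: \\ A retraction based on the loops that lift}
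\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every finite group $G$, the genuine suspension $G$-spectrum splits off the equivariant $A$-theory of Malkiewich and Merling, naturally and in an essentially unique way. On fixed points the retraction differs from Waldhausen's: it discards the part of the Dennis trace carried by loops that do not lift.
\end{abstract}
\maketitle

\setcounter{section}{1}

Waldhausen's algebraic $K$-theory of a space $Y$ receives a natural map $\iota\colon \Sigma^\infty_+Y\to A(Y)$, whose cofiber is the smooth Whitehead spectrum $\Wh(Y)$. This map has a natural retraction
\[ \trc\colon A(Y)\xrightarrow{\ \tr\ }\Sigma^\infty_+LY\xrightarrow{\ \ev\ }\Sigma^\infty_+Y, \]
where $\tr$ is the Dennis trace, $LY$ is the free loop space, and $\ev$ evaluates at the basepoint of the circle. The result is \emph{Waldhausen's splitting} $A(Y)\simeq\Sigma^\infty_+Y\vee\Wh(Y)$. When $Y$ is a compact smooth manifold, $\Omega^{\infty+1}\Wh(Y)$ is its space of stable $h$-cobordisms. See \cite{Wal79,Wal87,WJR}.

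Now let $G$ be a finite group and $X$ a $G$-space. In their work on an equivariant parametrized $h$-cobordism theorem, Malkiewich and Merling \cite{MM19,MM22} constructed a genuine $G$-spectrum $A_G(X)$ and a map of $G$-spectra
\[ \iota_G\colon \Sigma^\infty_GX_+\longrightarrow A_G(X). \]
We write $\Wh_G(X)$ for the cofiber. On $H$-fixed points, $\iota_G$ is the sum of the maps
\begin{equation}\label{fixed}
\iota\colon \Sigma^\infty_+X^K_{hW_HK}\longrightarrow A(X^K_{hW_HK})
\end{equation}
over the conjugacy classes of subgroups $K\le H$, where $W_HK=N_HK/K$. So for a compact smooth $G$-manifold the fixed points of $\Omega\Wh_G(X)$ are products of stable $h$-cobordism spectra; see \cite{GIMM} for the relation with equivariant $h$-cobordisms. This is a cofiber sequence, whereas the classical theorem is a splitting. In this paper we address the difference:

\begin{question}\label{main_question}
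Does Waldhausen's splitting have a genuine equivariant form? That is, does $\iota_G$ admit a retraction in $G$-spectra, so that $A_G(X)\simeq\Sigma^\infty_GX_+\vee\Wh_G(X)$?
\end{question}

Each map \eqref{fixed} is split by $\trc$, so each fixed point spectrum splits on its own. The difficulty is to make these splittings commute with restriction to subgroups. For a free action, restriction is the transfer along a finite cover. Raptis \cite{Rap} showed that $\trc$ would commute with such transfers on homotopy groups if the Becker--Gottlieb transfer were functorial. Recently, however, Lehner, Malkiewich and Naef \cite{LMN} found a unit in the group ring of $C_3\rtimes C_{16}$ on which $\trc$ does not commute with the transfer for a threefold cover. (Naef and Stoll \cite{NS} disproved functoriality at the same time, using circle bundles.) This rules out the evident candidate for a retraction. As far as we know, Question \ref{main_question} has remained open.

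We show that the answer is nevertheless positive.

\begin{theorem}\label{main_thm}
For every finite group $G$, the map $\iota_G$ has a retraction $r_G\colon A_G(X)\to\Sigma^\infty_GX_+$ in genuine $G$-spectra that is natural in the $G$-space $X$. The space of such natural retractions is contractible. In particular, there is a canonical natural equivalence
\[ A_G(X)\simeq\Sigma^\infty_GX_+\vee\Wh_G(X). \]
\end{theorem}

The method of \cite{LMN} is to follow a unit through the Dennis trace before and after passing to a finite cover. To identify $r_G$ on fixed points, we make the same comparison one component of the free loop space at a time, and find that the whole discrepancy is carried by the loops that do not lift to the cover. Removing them gives a formula for the retraction.

To be precise, let $P$ be a space with an action of a finite group $W$. The loops in $P_{hW}$ that lift to closed loops in $P$ form a union of components $(LP)_{hW}\subseteq L(P_{hW})$. Let $\pr$ be the projection onto the corresponding summand of the suspension spectrum, and define the \emph{untwisted trace}
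\[ \trc^0\colon A(P_{hW})\xrightarrow{\ \tr\ }\Sigma^\infty_+L(P_{hW})\xrightarrow{\ \pr\ }\Sigma^\infty_+(LP)_{hW}\xrightarrow{\ \ev\ }\Sigma^\infty_+P_{hW}. \]
It is a retraction of $\iota$, since $\tr\circ\iota$ is the inclusion of the constant loops and constant loops lift.

\begin{theorem}\label{formula_thm}
For every $H\le G$, the map $r_G^H$ on fixed points is naturally homotopic to the sum of the untwisted traces
\[ \trc^0\colon A(X^K_{hW_HK})\longrightarrow\Sigma^\infty_+X^K_{hW_HK}. \]
\end{theorem}

The correction is needed for every nontrivial $G$ (Proposition \ref{naive}). On $\pi_1$ it gives an explicit splitting of the trivial units off $K_1(\Z[G])$ that commutes with restriction and induction (Corollary \ref{K1}).

\begin{remark}
Several ingredients have precedents. Splitting $A$-theory by stabilization is Waldhausen's idea \cite{Wal79}, and our proof takes his nonequivariant theorem as input. That the transfer on $\THH$ only sees loops that lift is due to Schlichtkrull \cite{Sch}; see also \cite{LM}. Lemma \ref{twisted} is a version of this fact that is equivariant for the deck group. The decomposition of the Dennis trace on $K_1$ by conjugacy classes is used by Geoghegan and Nicas \cite{GN}.

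Equivariant Dennis traces have been constructed by Chan--Gerhardt--Klang \cite{CGK} and Hilman--Ramzi \cite{HR}. We do not use them. They may offer another construction of a natural retraction, which would then agree with $r_G$ by Theorem \ref{main_thm}.
\end{remark}

\subsection*{AI declaration}
The arguments and the text of this paper were produced by a large language model. The calculations were not checked by computer.

\section{Proof of the main theorem}

We work in the $\infty$-categories of spaces, $G$-spaces, spectra and genuine $G$-spectra. Here is what we need to know about $A_G$.

\begin{theorem}[\cite{BD,MM19,MM22}]\label{input}
The functor $A_G$ and the natural transformation $\iota_G$ have the following properties.
\begin{enumerate}
\item The spectrum $A_G(X)^H$ is the $K$-theory of homotopy finite retractive $H$-spaces over $X$. Restrictions, conjugations and transfers are induced by restriction, conjugation and induction of retractive spaces. The restriction of $(A_G,\iota_G)$ to $H$ is $(A_H,\iota_H)$.
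\item Let $K\le H$, $N=N_HK$ and $W=N/K$. Take a retractive $W$-space over $EW\times X^K$, inflate it to $N$, push it forward to $X$, and induce it up to $H$. This defines a map
\[ i_K^H\colon A(X^K_{hW})\longrightarrow A_G(X)^H. \]
The sum of these maps over the conjugacy classes of $K\le H$ is a natural equivalence.
\item If $j^H_K\colon\Sigma^\infty_+X^K_{hW}\to(\Sigma^\infty_GX_+)^H$ is the inclusion in the tom Dieck splitting, then $\iota_G^H\circ j_K^H\simeq i_K^H\circ\iota$, naturally in $X$.
\end{enumerate}
\end{theorem}

It follows that there is a natural equivalence
\begin{equation}\label{wh_fixed}
\Wh_G(X)^H\simeq\Wh(X^H)\vee\bigvee_{(K),\ K\subsetneq H}\Wh(X^K_{hW_HK}).
\end{equation}
Call a functor \emph{finitary} if it preserves filtered colimits. The functor $A$ is finitary, and hence so are $\Wh$, $A_G$ and $\Wh_G$. Natural transformations out of a finitary functor are determined by their restriction to finite complexes. We therefore write $\Nat(F,T)$ for the spectrum of natural transformations between the restrictions of $F$ and $T$ to finite complexes.

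We will use one formal fact more than once. If $\ell$ is left adjoint to $\rho$, then precomposition with $\rho$ is left adjoint to precomposition with $\ell$, so that
\begin{equation}\label{adjoint}
\Nat(F\circ\rho,T)\simeq\Nat(F,T\circ\ell).
\end{equation}

Our strategy is to show that there are no natural maps, in any degree, from $\Wh_G(X)$ to $\Sigma^\infty_GX_+$. The following two lemmas handle the two kinds of terms in \eqref{wh_fixed}. The first is a restatement of Waldhausen's theorem.

\begin{lemma}\label{lemma1}
If $T$ is a functor from finite complexes to spectra that preserves finite colimits, then $\Nat(\Wh,T)=0$.
\end{lemma}

\begin{proof}
For a based space $Y$, let $\widetilde{\Wh}(Y)$ be the fiber of $\Wh(Y)\to\Wh(*)$. Waldhausen proved that $\iota$ induces an equivalence after stabilization \cite{Wal87}; see also \cite{Goo}. In other words,
\[ \operatorname*{colim}_n\ \Omega^n\widetilde{\Wh}(\Sigma^nY)\simeq0 \]
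for every finite based $Y$.

Let $P_1\Wh$ be the universal excisive functor under $\Wh$ \cite[6.1.1.10]{Lur}. The colimit above is the fiber of $P_1\Wh(Y)\to P_1\Wh(*)=\Wh(*)$, so this map is an equivalence for all nonempty $Y$. Applying excision to the pushout $*\sqcup_\emptyset *=S^0$ shows that it is also an equivalence for $Y=\emptyset$. Thus $P_1\Wh$ is constant. Since $T$ is excisive and $\emptyset$ is initial,
\[ \Nat(\Wh,T)\simeq\Nat(P_1\Wh,T)\simeq\mathrm{map}(\Wh(*),T(\emptyset))=0.\qedhere \]
\end{proof}

The second lemma is the one that disposes of the remaining terms. Such terms can survive in the geometric fixed points at a subgroup $H$, although they depend only on the fixed sets of proper subgroups of $H$.

\begin{lemma}\label{lemma2}
Let $\cF$ be a family of subgroups of $G$. Let $F$ be a finitary functor from $G$-spaces to spectra such that $F(E\cF\times X)\to F(X)$ is always an equivalence. If $T$ vanishes on all finite $G$-complexes with isotropy in $\cF$, then $\Nat(F,T)=0$.
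\end{lemma}

\begin{proof}
A finite $G$-complex over $E\cF\times X$ is the same thing as a finite $G$-complex over $X$ with isotropy in $\cF$. These complexes form a filtered category, with colimit $E\cF\times X$. The hypotheses on $F$ therefore say that it is left Kan extended from the finite complexes with isotropy in $\cF$. So $\Nat(F,T)$ can be computed on that subcategory, where $T$ is zero.
\end{proof}

For functors $F,T$ from $G$-spaces to $G$-spectra, let $\Nat_H(F,T)$ denote the spectrum of natural transformations between the underlying functors to $H$-spectra. For a $G$-spectrum $E$, let $U_E(X)=E\wedge X_+$, and abbreviate $U_{\Sph}$ to $U$.

\begin{proposition}\label{vanishing}
For every $G$-spectrum $E$ and every $H\le G$, we have $\Nat_H(\Wh_G,U_E)=0$.
\end{proposition}

\begin{proof}
We argue by induction on the order of $H$. Let $\cP$ be the family of proper subgroups of $H$, and consider the cofiber sequence
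\[ E\cP_+\wedge\Wh_G\longrightarrow\Wh_G\longrightarrow\widetilde E\cP\wedge\Wh_G \]
of functors to $H$-spectra. The spectrum $\Nat_H(E\cP_+\wedge\Wh_G,U_E)$ is a limit of the spectra $\Nat_L(\Wh_G,U_E)$ for $L\subsetneq H$, so it vanishes by induction. It remains to treat the third term.

Since $\widetilde E\cP\wedge\widetilde E\cP\simeq\widetilde E\cP$, maps from $\widetilde E\cP\wedge Z$ to $Z'$ are the same as maps from $\widetilde E\cP\wedge Z$ to the function spectrum $F(\widetilde E\cP,Z')$. Both of these $H$-spectra restrict to zero on every proper subgroup. On such $H$-spectra, taking $H$-fixed points is an equivalence to $\Sp$ \cite[\S6]{MNN}. Hence
\[ \Nat_H(\widetilde E\cP\wedge\Wh_G,U_E)\simeq\Nat(\Phi^H\Wh_G,T),\qquad T(X)=F(\widetilde E\cP,E\wedge X_+)^H, \]
where $\Phi^H$ denotes geometric fixed points.

The functor $T$ preserves finite colimits. Let $\cF$ be the family of subgroups of $G$ that contain no conjugate of $H$. An orbit of $G$ with isotropy in $\cF$ is a finite union of $H$-orbits $H/L$ with $L\subsetneq H$. For each of these, the Wirthm\"uller isomorphism gives
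\[ F(\widetilde E\cP,E\wedge H/L_+)\simeq F(\widetilde E\cP\wedge H/L_+,E)\simeq0. \]
So $T$ vanishes on all finite $G$-complexes with isotropy in $\cF$.

Now use the cofiber sequence
\[ (E\cP_+\wedge\Wh_G(X))^H\longrightarrow\Wh_G(X)^H\longrightarrow\Phi^H\Wh_G(X). \]
Every proper subgroup $K$ of $H$ lies in $\cF$, so $E\cF\times X\to X$ is an equivalence on $K$-fixed points. The first term of the sequence is a colimit of the spectra $\Wh_G(X)^L$ for $L\subsetneq H$. By \eqref{wh_fixed}, it satisfies the hypotheses of Lemma \ref{lemma2}. So does each summand $\Wh(X^K_{hW_HK})$ of the second term with $K\subsetneq H$. None of these functors admits a nonzero map to $T$ in any degree.

Only the summand $\Wh(X^H)$ is left. The functor $X\mapsto X^H$ on finite complexes has the left adjoint $Y\mapsto G/H\times Y$. By \eqref{adjoint} and Lemma \ref{lemma1},
\[ \Nat\big(\Wh((-)^H),T\big)\simeq\Nat\big(\Wh,T(G/H\times-)\big)=0. \]
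Therefore $\Nat(\Phi^H\Wh_G,T)=0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
By Proposition \ref{vanishing}, precomposition with $\iota_G$ is an equivalence
\begin{equation}\label{universal}
\Nat_H(A_G,U_E)\xrightarrow{\ \simeq\ }\Nat_H(U,U_E).
\end{equation}
Take $H=G$ and $E=\Sph$. The space of natural retractions, each with its homotopy $r\circ\iota_G\simeq\mathrm{id}$, is the fiber of \eqref{universal} over the identity. It is therefore contractible, and in particular nonempty. The retraction and the quotient map together give the equivalence $A_G\to U\vee\Wh_G$.
\end{proof}

\begin{corollary}\label{restriction}
For $H\le G$, the map of $H$-spectra underlying $r_G$ is naturally homotopic to $r_H$.
\end{corollary}

\begin{proof}
Both lie in the fiber of \eqref{universal} over the identity, for $E=\Sph$.
\end{proof}

\section{An explicit formula for the retraction}

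The proof above does not say what $r_G$ is. We now identify it by comparing the Dennis traces at the top and the bottom of a finite cover.

For a space $Y$, let $\cC(Y)$ be the stable $\infty$-category of compact objects in $\mathrm{Fun}(Y,\Sp)$. Recall that $\THH(\cC(Y))\simeq\Sigma^\infty_+LY$, that $\THH$ is symmetric monoidal, and that the Dennis trace is natural for exact functors.

Let a finite group $W$ act on a space $P$. Pullback along $P\to P_{hW}$ is a $W$-invariant exact functor $\cC(P_{hW})\to\cC(P)$, natural in $P$. It induces $W$-equivariant maps
\[ \Res\colon A(P_{hW})\to A(P),\qquad\Res\colon\Sigma^\infty_+L(P_{hW})\to\Sigma^\infty_+LP \]
that commute with $\tr$. Here the actions are Borel actions, and they are trivial on the sources.

\begin{lemma}\label{twisted}
There is a natural $W$-equivariant homotopy $\Res\simeq\Res\circ\pr$ of maps $\Sigma^\infty_+L(P_{hW})\to\Sigma^\infty_+LP$, where $\pr$ is regarded as an idempotent on the source.
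\end{lemma}

\begin{proof}
Let $B=BW$, with the trivial action. The composite $c\colon P\to P_{hW}\to B$ is equivariant, and hence so is its graph $P\to P\times B$. We have $\cC(P\times B)\simeq\cC(P)\otimes\cC(B)$, and the pullback functor for $P\times B$ is that for $P$ tensored with $\cC(B)$. Naturality of $\Res$ for the graph thus gives the left square of the equivariant diagram
\[ \begin{tikzcd}
\Sigma^\infty_+L(P_{hW})\rar\dar{\Res}&\Sigma^\infty_+L(P_{hW})\wedge\Sigma^\infty_+LB\rar{1\wedge e}\dar{\Res\wedge1}&\Sigma^\infty_+L(P_{hW})\dar{\Res}\\
\Sigma^\infty_+LP\rar&\Sigma^\infty_+LP\wedge\Sigma^\infty_+LB\rar{1\wedge e}&\Sigma^\infty_+LP.
\end{tikzcd} \]
In the right square, $e\colon\Sigma^\infty_+LB\to\Sph$ is the collapse map on the component of contractible loops and is zero on the other components.

A loop in $P_{hW}$ lifts to a closed loop in $P$ exactly when it is contractible in $B$, so the top composite is $\pr$. The map $LP\to LB$ lands in the component of contractible loops, so the bottom composite is equivariantly the identity.
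\end{proof}

\begin{lemma}\label{factor}
On finite free $W$-complexes $P$, the natural map
\[ \theta\colon A(P_{hW})\xrightarrow{\ \Res\ }A(P)^{hW}\xrightarrow{\ \trc^{hW}\ }(\Sigma^\infty_+P)^{hW} \]
factors naturally through $\trc^0$.
\end{lemma}

\begin{proof}
Write $T(P)=(\Sigma^\infty_+P)^{hW}$. Since $P$ is finite and free, the norm map is a natural equivalence $\Sigma^\infty_+P_{hW}\simeq T(P)$. By Lemma \ref{twisted}, $\theta\simeq\nu\circ\pr\circ\tr$ for a natural map
\[ \nu\colon\Sigma^\infty_+(LP)_{hW}\longrightarrow T(P). \]
We need to show that $\nu$ factors through $\ev$.

The functors $P\mapsto P$ and $P\mapsto LP$ are corepresented by the finite free complexes $W$ and $W\times S^1$. By the Yoneda lemma, precomposition with $\ev$ is the map
\[ T(W)^{hW}\longrightarrow T(W\times S^1)^{hW} \]
induced by the basepoint of $S^1$. By the norm equivalence this is $\Sph^{hW}\to(\Sigma^\infty_+S^1)^{hW}$, with trivial actions. Its cofiber has $\pi_0$ equal to the stable cohomotopy group $\pi^1_s(BW_+)$. The Segal conjecture, proved by Carlsson \cite{Car}, implies that $\pi^n_s(BW_+)=0$ for $n>0$. So the map is surjective on $\pi_0$, and $\nu$ factors as required.
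\end{proof}

\begin{proof}[Proof of Theorem \ref{formula_thm}]
Fix $K\le H$, and let $N=N_HK$ and $W=N/K$. We must show that $r_G^H\circ i_K^H\simeq j_K^H\circ\trc^0$. It suffices to find any natural map $\psi$ with $r_G^H\circ i^H_K\simeq\psi\circ\trc^0$. Indeed, precomposing with $\iota$ and using Theorem \ref{input}(3) then gives $\psi\simeq j_K^H$.

The map $i_K^H$ is $i_K^N$ followed by the transfer from $N$ to $H$, and $r_G$ commutes with transfers. By Corollary \ref{restriction}, we may therefore assume that $G=H=N$. By naturality for $EW\times X^K\to X$, we may assume that $X=P$ is a free $W$-complex, regarded as a $G$-space. Since the source is finitary, we may also take $P$ to be finite.

Inflation of retractive spaces commutes with restriction and conjugation, so we have a natural commutative diagram
\[ \begin{tikzcd}[column sep=large]
A(P_{hW})\rar{i_K^G}\dar{\Res}&A_G(P)^G\rar{r_G^G}\dar&U(P)^G\dar{\simeq}\\
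A(P)^{hW}\rar{(i_K^K)^{hW}}&(A_G(P)^K)^{hW}\rar{(r_G^K)^{hW}}&(U(P)^K)^{hW}.
\end{tikzcd} \]
The right vertical map is an equivalence for $P=W$, because $U(G/K)$ is coinduced from $K$. It is then an equivalence for all finite free $P$ by induction on cells.

Next consider the $W$-equivariant natural map $r_G^K\circ i_K^K\colon A(P)\to U(P)^K$. The fiber of $\trc\colon A(P)\to\Sigma^\infty_+P$ is naturally equivalent to $\Wh(P)$. The forgetful functor from finite free $W$-complexes to finite complexes has the left adjoint $W\times-$. So \eqref{adjoint} and Lemma \ref{lemma1} give
\[ \Nat\big(\Wh(P),U(P)^K\big)=0, \]
and the homotopy $W$-fixed points of this spectrum vanish as well. Hence $r_G^K\circ i_K^K$ factors through $\trc$, naturally and equivariantly.

The diagram now shows that $r_G^G\circ i_K^G$ factors naturally through $\theta$. By Lemma \ref{factor}, it factors through $\trc^0$.
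\end{proof}

We return to units of group rings. For $x\in\Z[H]$, let $x_g$ denote the coefficient of $g$. For an invertible matrix $M$ over $\Z[H]$, define
\[ \lambda_H(M)=\sum_{i,j}\ \sum_{g\in H}\big((M^{-1})_{ji}\big)_{g^{-1}}\,(M_{ij})_g\cdot[g]\ \in H^{\ab}, \]
where $H^{\ab}$ is written additively.

\begin{corollary}\label{K1}
As a Mackey functor on the subgroups $H$ of a finite group $G$, the group $K_1(\Z[H])$ is the direct sum of the trivial units $\{\pm1\}\oplus H^{\ab}$ and the Whitehead group of $H$. The $H^{\ab}$-coordinate of the projection is $\lambda_H$. In particular
\[ \lambda_H\circ\Res=\mathrm{Ver}\circ\lambda_G, \]
where $\mathrm{Ver}\colon G^{\ab}\to H^{\ab}$ is the group-theoretic transfer.
\end{corollary}

\begin{proof}
Take $X=EG$, so that $A_G(X)^H=A(BH)$, and apply $\pi_1$ to Theorem \ref{main_thm}. This gives the splitting.

As in \cite[Lemma 2.3]{LMN}, the Dennis trace of $M$ in $H_1(LBH)=HH_1(\Z[H])$ is represented by $\sum_{i,j}(M^{-1})_{ji}\otimes M_{ij}$. The chain $h\otimes g$ lies in the component of the conjugacy class of $hg$, and $\ev$ sends it to $[g]$. The untwisted trace keeps only the terms with $hg=1$, which gives $\lambda_H$.

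Finally, restriction on $\pi_1\Sigma^\infty_+BG$ is the covering transfer. Its $H^{\ab}$-coordinate is $\mathrm{Ver}$, by \cite[Lemma 2.4]{LMN}.
\end{proof}

\begin{example}
We test the formula on the unit of \cite[Theorem 2.5]{LMN}. There
\[ G=\langle a,s\mid a^3=s^{16}=1,\ sas^{-1}=a^{-1}\rangle,\qquad H=\langle s\rangle,\qquad G^{\ab}=H^{\ab}=\Z/16, \]
the map $\mathrm{Ver}$ is multiplication by $3$, and
\[ \alpha=s^8-\beta+(1-s^8)a+\beta a^2,\qquad\beta=-s+s^7+s^9-s^{15}. \]
The classical projection sends $\alpha$ to $0$ and $\Res(\alpha)$ to $8$.

Using the expression for $\alpha^{-1}$ given there, the nonzero products $\alpha_g(\alpha^{-1})_{g^{-1}}$ are as follows:
\[ \begin{array}{c|cccc}
g&s^8&a&s^8a&s^j\text{ and }s^ja^2\text{ for }j=1,7,9,15\\ \hline
\alpha_g(\alpha^{-1})_{g^{-1}}&-11&-14&-14&5
\end{array} \]
They add up to $1$, as they must, and
\[ \lambda_G(\alpha)=8(-11-14)+2\cdot5\,(1+7+9+15)=120\equiv8\pmod{16}. \]
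On the commutative ring $\Z[H]$ the Dennis trace factors through the determinant, and
\[ (\det\Res(\alpha))^{\pm1}=-8+9s^8\mp6(s^2+s^{14})\pm6(s^6+s^{10}). \]
Hence
\[ \lambda_H(\Res(\alpha))=81\cdot8-36(2+14+6+10)\equiv8\equiv3\cdot8\pmod{16}. \]
So the square that fails for $\trc$ commutes on $\alpha$ in the $H^{\ab}$-coordinate once the loops that do not lift are removed.
\end{example}

If we allow units of positive degree, the same comparison shows that the classical projection fails for every nontrivial group.

\begin{proposition}\label{naive}
Let $G\ne1$ and $X=EG\times S^2$. No map of $G$-spectra $A_G(X)\to\Sigma^\infty_GX_+$ induces $\trc$ on $\pi_2$ of both the $G$-fixed points and the underlying spectrum.
\end{proposition}

\begin{proof}
Let $Y=X/G=BG\times S^2$ and $R=\Sigma^\infty_+\Omega Y$, and let $\epsilon\in\pi_1R$ be the class of the bottom cell of $\Omega S^2$. Choose $g\neq1$ in $G$. The element $g\epsilon\in\pi_1R\cong\pi_1(GL_1R,1)$ defines a class $x\in\pi_2A(Y)$, which we think of as the unit $1+g\epsilon$.

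The formula $u\mapsto u^{-1}\otimes u$ for the Dennis trace shows that the image of $\tr(x)$ in $H_2(LY;\Q)$ is represented by the normalized Hochschild cycle $\pm1\otimes g\epsilon$. This cycle lies in the component of $g$, so $\trc^0(x)$ is rationally zero. Evaluation sends it to the homology suspension of $\pm g\epsilon$, so $\trc(x)$ is rationally $\pm[S^2]$.

Let $p^!$ be the transfer of the cover $X\to Y$. Since $r_G$ commutes with restriction, Theorem \ref{formula_thm} gives $\trc(\Res\,x)=p^!\trc^0(x)$, which is rationally zero. On the other hand, $p^!\trc(x)$ is rationally $\pm|G|\,[S^2]\neq0$. So $\trc$ does not commute with restriction.
\end{proof}

\begin{remark}
For a free $G$-space $X$, the spectrum $A_G(X)^G=A(X/G)$ depends only on the quotient, but the retraction $r_G^G$ also remembers the cover $X\to X/G$. The uniqueness in Theorem \ref{main_thm} shows that no natural retraction of $G$-spectra can avoid this dependence. The unit found in \cite{LMN} therefore does not obstruct the equivariant splitting. It detects the difference between that splitting and the classical splitting of the orbit space.
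\end{remark}

\end{document}
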